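\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gd}{\delta}
\newcommand{\gk}{\kappa}
\newcommand{\gs}{\sigma}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{Depinning of a disordered polymer in a multi-interface medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a directed polymer of length $N$ that carries i.i.d.\ charges and interacts with infinitely many flat interfaces, spaced by $T=T_N$. Without disorder, a depinned polymer changes interface about once every $T^3$ steps, which produces a transition at $T_N\approx N^{1/3}$. We prove that quenched disorder preserves this picture only below the annealed critical point. Between the annealed and the quenched critical points the exponent $3$ becomes $3\gk$, where $\gk$ decreases continuously from $1$ to $2/3$. The transition thus moves from $N^{1/3}$ all the way to $N^{1/2}$. We find the large $T$ behavior of the free energy, and we prove an invariance principle below the transition and trapping above it. We also identify the scaling limit at the transition, which remains random in the anomalous regime.
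\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

Let $(S_i)_{i\ge0}$ be the simple symmetric random walk on $\Z$ started at $0$, with law $P$. Its first $N$ steps describe a polymer in a medium with interfaces at the heights $T\Z$. Both $N$ and $T$ are even, and $T\ge4$. The $i$-th monomer carries a charge $\omega_i$. Under $\bbP$ the charges are i.i.d., centered and of unit variance, with $\lambda(b):=\log\bbE e^{b\omega_1}<\infty$ for all $b\in\R$. We fix $\beta>0$ and, for $\gd\in\R$, define the polymer measure by
\begin{equation}\label{eq:model}
\frac{\dd\bP^{T,\omega}_{N,\gd}}{\dd P}(S):=\frac1{Z^{T,\omega}_{N,\gd}}
\exp\Big(\sum_{i=1}^N\big(\gd+\beta\omega_i-\lambda(\beta)\big)\ind_{\{S_i\in T\Z\}}\Big).
\end{equation}
The free energy $\phi(\gd,T):=\lim_N\frac1N\log Z^{T,\omega}_{N,\gd}$ exists a.s.\ and is deterministic (see \S\ref{sec:kernel}). If contacts were forbidden it would equal $-g(T)$. We therefore measure the effect of the interfaces by
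\[
\Delta(\gd,T):=\phi(\gd,T)+g(T),\qquad g(T):=-\log\cos\frac\pi T=\frac{\pi^2}{2T^2}+O(T^{-4}).
\]

The homogeneous model $\beta=0$ was introduced by Caravenna and P\'etr\'elis \cite{CP1,CP2}, following the work of den Hollander and W\"uthrich \cite{dHW} on a localized random copolymer in a layered medium. In the depinned case $\gd<0$, it is shown in \cite{CP2} that $\Delta$ is of order $T^{-3}$, and that $S_N$ is of order $\sqrt{N/T_N}$ for $T_N\ll N^{1/3}$ and of order $\min\{T_N,\sqrt N\}$ otherwise. Later work treats a vanishing repulsion \cite{An} and randomly placed interfaces \cite{PS}. In these three papers all monomers are identical. We ask what becomes of the exponent $1/3$ when they are not.

To locate the depinned phase we need the model with one interface. Contacts occur at even times, so we set
\[
\xi_n:=e^{\gd+\beta\omega_{2n}-\lambda(\beta)},\qquad K(n):=P\big(\inf\{i>0:S_i=0\}=2n\big).
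\]
The kernel $K$ is decreasing and sums to one, with $K(1)=\frac12$ and $K(n)\asymp n^{-3/2}$. Here and below, $\asymp$ means that the ratio stays between two positive constants. For $0\le s\le t$ let
\begin{equation}\label{eq:Z}
Z_{s,t}:=\sum_{k\ge0}\ \sum_{s=n_0<\dots<n_k=t}\ \prod_{j=1}^kK(n_j-n_{j-1})\,\xi_{n_j},\qquad
Z_n:=Z_{0,n},\qquad \cZ:=\sum_{n\ge0}Z_n .
\end{equation}
The limit $F(\gd):=\lim_n\frac1n\log Z_n$ exists a.s.\ and is a deterministic, nonnegative, nondecreasing convex function \cite{Gi}. The \emph{quenched critical point} is $\gd_c:=\max\{\gd:F(\gd)=0\}$. The \emph{annealed} critical point is $0$, because $\bbE\xi_1=e^\gd$. We use the fact that
\begin{equation}\label{eq:shift}
0<\gd_c<\infty\qquad\text{for every }\beta>0 .
\end{equation}
The strict inequality $\gd_c>0$ is due to Giacomin, Lacoin and Toninelli \cite{GLT}; see \cite[Theorem 2.1]{BL} for general charges. The depinned phase thus consists of two regions, $\gd<0$ and $0<\gd<\gd_c$, and $F$ does not distinguish them. We show that a multi-interface medium does.

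\subsection{The main results}

Let us first give the heuristic picture. Once the factor $e^{-g(T)N}$ is removed, a long excursion has weight of order $T^{-3}$, whatever its length. On returning to an interface, the polymer collects a reward distributed roughly as $\cZ$. It should therefore return at a rate of order $\bbE\min\{1,T^{-3}\cZ\}$, and change interface at half of its returns. This rate is $T^{-3}$ when $\bbE\cZ<\infty$, that is, for $\gd<0$. For $\gd\ge0$ it is set by the tail of $\cZ$, which we describe first.

All orders of magnitude below hold for general charges. For sharp constants we sometimes add the following assumption, which covers Gaussian charges:
\begin{equation}\tag{D}
\omega_1\text{ has a density that is bounded away from $0$ on compact subsets of }[0,\infty).
\end{equation}

\begin{proposition}\label{pr:tail}
For $0\le\gd\le\gd_c$ there is $\gk=\gk(\gd)$ such that $\bbP(\cZ>x)\asymp x^{-\gk}$ for $x\ge1$. Under {\rm(D)}, $x^\gk\,\bbP(\cZ>x)$ converges as $x\to\infty$. The function $\gk$ is continuous and strictly decreasing on $[0,\gd_c]$, with
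\[
\gk(0)=1,\qquad\gk(\gd_c)=\tfrac23 .
\]
\end{proposition}

We set $\gk:=1$ for $\gd<0$. Our first theorem concerns the free energy.

\begin{theorem}\label{th:fe}
As $T\to\infty$,
\begin{equation}\label{eq:fe}
\Delta(\gd,T)\ \begin{cases}
\sim\dfrac{2\pi^2}{e^{-\gd}-1}\,T^{-3}&\text{if }\gd<0,\\[2mm]
\asymp T^{-3}\log T&\text{if }\gd=0,\\[1mm]
\asymp T^{-3\gk(\gd)}&\text{if }0<\gd<\gd_c .
\end{cases}
\end{equation}
Under {\rm(D)}, the ratio of the two sides also converges in the last two cases. At the critical point, $\Delta(\gd_c,T)=T^{-2+o(1)}$ and $T^2\Delta(\gd_c,T)\to0$.
\end{theorem}

We now let $T=T_N$ vary with $N$, and write $\bP_N$ for the measure \eqref{eq:model}. Let $I_i\in\Z$ be such that $T_NI_i$ is the last interface visited up to time $i$. Processes are viewed in the Skorokhod space $D([0,1])$. We say that a process \emph{converges weakly in probability} if its law under $\bP_N$ converges in $\bbP$-probability, for the weak topology.

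\begin{theorem}\label{th:main}
Let $\gd<\gd_c$, let $T_N\to\infty$, and set $\Lambda_N:=N\Delta(\gd,T_N)$.
\begin{enumerate}
\item Suppose $\Lambda_N\to\infty$. There is a deterministic rate $\rho(T)\asymp\Delta(\gd,T)$ such that
\[
\bigg(\frac{S_{\lfloor Nt\rfloor}}{T_N\sqrt{N\rho(T_N)}}\bigg)_{t\in[0,1]}
\]
converges weakly in probability to standard Brownian motion. If $\gd\le0$ or {\rm(D)} holds, then $\rho(T)\sim\frac\gk2\Delta(\gd,T)$.

\item Suppose $\Lambda_N\to\Lambda\in(0,\infty)$.

If $\gd\le0$, then $(I_{\lfloor Nt\rfloor})_{t\in[0,1]}$ converges weakly in probability to the continuous-time simple random walk with total jump rate $\Lambda/2$.

If $0<\gd<\gd_c$ and {\rm(D)} holds, then the law of this process under $\bP_N$ converges in distribution to the following random law. Sample a Poisson process $\{(t_j,w_j)\}$ on $[0,1]\times(0,\infty)$ with intensity
\begin{equation}\label{eq:ppp}
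\Lambda\,\frac{\gk\sin(\pi\gk)}{\pi}\,w^{-1-\gk}\,\dd t\,\dd w .
\end{equation}
Given this process, take the law of $(\sum_{t_j\le t}\chi_j)_{t\in[0,1]}$, where the $\chi_j$ are independent, equal to $+1$ and to $-1$ with probability $\frac{w_j}{4(1+w_j)}$ each, and equal to $0$ otherwise.

\item Suppose $\Lambda_N\to0$. Then the law of the contact set $\{1\le i\le N:S_i\in T_N\Z\}$ converges in total variation, in $\bbP$-probability, to the law on finite sets that gives to $\{2n_1<\dots<2n_k\}$ the mass
\begin{equation}\label{eq:Pinf}
\frac1\cZ\prod_{j=1}^kK(n_j-n_{j-1})\,\xi_{n_j}\qquad(n_0:=0).
\end{equation}
\end{enumerate}
\end{theorem}

In regime (3) the polymer touches only the interface at $0$, and only at its very beginning. Afterwards it is the walk conditioned to avoid $T_N\Z$, as in the homogeneous model, so that $S_N$ is of order $\min\{T_N,\sqrt N\}$ by \cite[Theorem 1.1]{CP2}. For instance, when $T_N\asymp N^a$ and $\gd\ne0$, the endpoint $S_N$ is of order
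\[
\begin{cases}
N^{\frac12-\frac a2(3\gk-2)}&\text{if }0<a<\frac1{3\gk},\\
N^a&\text{if }\frac1{3\gk}<a\le\frac12,\\
N^{1/2}&\text{if }a\ge\frac12 .
\end{cases}
\]
Some comments are in order.
\begin{itemize}
\item The exponent $1/3$ is not universal. On $[0,\gd_c)$ the threshold exponent $1/(3\gk)$ takes every value in $[\frac13,\frac12)$. The two transitions found in \cite{CP2}, at $N^{1/3}$ and at $N^{1/2}$, merge exactly as $\gd$ reaches the quenched critical point.

\item The annealed critical point is a threshold for the quenched model. Below it, the disorder averages out and all constants are the homogeneous ones. In particular, part (1) gives $\mathrm{Var}(S_N)$ the Gaussian scale $\frac{\pi^2}{e^{-\gd}-1}\frac N{T_N}$ conjectured for $\beta=0$ in \cite{CP2}. Above it, the polymer changes interface only at rare favorable stretches of the chain, whose positions and strengths survive in \eqref{eq:ppp}.

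\item For one interface and $\gd<\gd_c$, Mourrat \cite{Mo} proved that $\cZ<\infty$, and Alexander and Zygouras \cite{AZ} proved that the contacts are tight in probability. We do not use these results.

\item We do not compute $\gk$ for $0<\gd<\gd_c$, and we do not describe the paths at $\gd=\gd_c$.
\end{itemize}

\subsection{A link with a polymer in a slit}

Folding the walk into $[0,T]$ turns \eqref{eq:model} into a directed polymer between two walls, with weight $2\xi_n$ for a contact at time $2n$; see \cite[\S1.3]{CP2}, and \cite{BORW} for the homogeneous model. Its free energy is $\log2+\phi(\gd,T)$. Theorem~\ref{th:fe} therefore gives the cost of confining a desorbed random heteropolymer. The leading term is the hard-wall value $\pi^2/(2T^2)$ for all $\gd\le\gd_c$. This includes the critical point, where the homogeneous polymer pays no cost at all. The next term has a continuously varying exponent. It is an analogue of the Derrida--Hilhorst singularity for products of random $2\times2$ matrices \cite{DH,GGG}, with matrices whose size now diverges.

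\subsection{Outline of the paper}

Section~\ref{sec:single} deals with one interface and proves Proposition~\ref{pr:tail}. It borrows the rare-stretch strategy from \cite{GT}, and fractional moments from \cite{DGLT}. The use of stopping times and overshoots to bound the tail is inspired by the work of Junk and Lacoin \cite{JL} on directed polymers in dimension $d\ge3$, where the critical tail exponent $1+2/d$ plays the role of our $2/3$. Section~\ref{sec:blocks} reduces the multi-interface model to independent blocks. Theorems~\ref{th:fe} and~\ref{th:main} are proved in Sections~\ref{sec:fe} and~\ref{sec:paths}. Appendix~\ref{app:rw} contains the random walk estimates. Appendix~\ref{app:kesten} proves the exact tail asymptotics, which are in the spirit of Kesten's theorem \cite{Ke}.

Constants $c,C$ may depend on $\beta$, $\gd$ and the law of $\omega_1$, and may change from line to line.

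\section{A single interface viewpoint}\label{sec:single}

\subsection{A Markov chain}\label{sec:chain}

Let $R_s:=\xi_s\sum_{t\ge s}Z_{s,t}$. This is a stationary sequence, and $R_s$ is the product of $\xi_s$ and an independent copy of $\cZ$. A \emph{state} is a pair $(y,v)$, where $y>0$ and $v:\N\to[0,\infty)$ satisfies $v\le yK$. Given a state, set $Y_0:=y$ and, for $n\ge1$,
\begin{gather*}
V_n:=v(n)+\sum_{1\le m<n}X_mK(n-m),\qquad X_n:=\xi_nV_n,\qquad Y_n:=Y_{n-1}+X_n,\\
v_n(t):=v(n+t)+\sum_{1\le m\le n}X_mK(n+t-m).
\end{gather*}
Since $K$ is decreasing,
\begin{equation}\label{eq:mono}
X_nK\le v_n\le Y_nK,\qquad V_{n+1}=v_n(1),\qquad v_n(t)\le V_{n+t}.
\end{equation}
Thus $(Y_n,v_n)$ is a Markov chain on states for the filtration $\cF_n:=\gs(\xi_1,\dots,\xi_n)$. Its final mass is $Y_\infty=y+\sum_tv(t)R_t$. The state $(1,K)$ gives $X_n=Z_n$ and $Y_\infty=\cZ$, and any state gives $X_n\le yZ_n$. By \eqref{eq:mono}, if $\gs\ge1$ is a stopping time, then on $\{\gs<\infty\}$
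\begin{equation}\label{eq:sandwich}
X_\gs\,\cZ'\le Y_\infty\le Y_\gs\,\cZ',
\end{equation}
where $\cZ'$ is a copy of $\cZ$ independent of $\cF_\gs$. We write $\gs_u:=\inf\{n:Y_n>u\}$.

\begin{lemma}\label{le:over}
For any initial state, any $u\ge y$ and any $t\ge2$,
\begin{equation}\label{eq:over}
\bbP(\gs_u<\infty,\ Y_{\gs_u}>tu)\le Ct^{-2}\,\bbE\big[\min\{1,(Y_\infty-y)/u\}^2\big].
\end{equation}
In particular, if $p\in(0,1]$ and $\bbP(Y_\infty-y>x)\le Bx^{-p}$ for all $x>0$, then
\begin{equation}\label{eq:over2}
\bbE\big[Y_{\gs_u}^p;\ \gs_u<\infty,\ Y_{\gs_u}>tu\big]\le CB\,t^{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
The event in \eqref{eq:over} forces $X_{\gs_u}>tu/2$. Its probability is therefore at most $C(tu)^{-2}\sum_n\bbE[V_n^2;n\le\gs_u]$. On $\{n\le\gs_u\}\in\cF_{n-1}$ we have $V_n\le Y_{n-1}\le u$, so $\min\{X_n,u\}\ge V_n\min\{\xi_n,1\}$. Hence
\[
\sum_n\bbE[V_n^2;n\le\gs_u]\le C\,\bbE\Big[\Big(\sum_{n\le\gs_u}\min\{X_n,u\}\Big)^2\Big]\le C\,\bbE\big[\min\{2u,Y_\infty-y\}^2\big].
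\]
Under the last assumption the right side of \eqref{eq:over} is at most $CBu^{-p}t^{-2}$, and integrating gives \eqref{eq:over2}.
\end{proof}

The next lemma says that the mass is unlikely to grow by small increments only. Call a time $n\ge1$ \emph{sharp} if $X_n\ge\gep Y_n$.

\begin{lemma}\label{le:sharp}
Assume $\cZ<\infty$ a.s. One can fix $\gep\in(0,\frac13]$ so that, for every initial state, the event that $\gs_{2y}<\infty$ and $[1,\gs_{2y}]$ contains no sharp time has probability at most $\frac19$. On this event $Y_{\gs_{2y}}\le3y$.
\end{lemma}

\begin{proof}
If $\gs_u$ is not sharp, then $Y_{\gs_u}\le u+\gep Y_{\gs_u}$, so $Y_{\gs_u}\le\frac32u$. On the event considered we thus have $X_n\le y\min\{Z_n,3\gep\}$ for $n\le\gs_{2y}$, and therefore $\sum_{n\ge1}\min\{Z_n,3\gep\}>1$. This sum tends to $0$ a.s.\ as $\gep\to0$, by dominated convergence.
\end{proof}

The third lemma is a fractional moment bound that tolerates changes of the kernel. We write $Z^*_{s,t}$, $Z^*_n$ and $\cZ^*$ for the quantities \eqref{eq:Z} built with a kernel $K^*$.

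\begin{lemma}\label{le:frac}
Let $\theta\in(\frac23,1]$ and $C_0\ge2$, and assume $\bbE\cZ^\theta<\infty$. There are $k\in\N$, $\eta\in(0,1)$ and $C<\infty$ such that, whenever $K^*\le C_0K$ on $\N$ and $K^*\le(1+\eta)K$ on $\{1,\dots,k\}$,
\begin{equation}\label{eq:frac}
\bbE(Z^*_n)^\theta\le C(n+1)^{-3\theta/2}\qquad\text{for all }n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Start the chain from $(1,K)$. Then $v_k(t)\le\cZ K(t)$. Also $v_k(t)\le V_{k+t}\to0$ a.s.\ as $k\to\infty$, because $\sum_nV_n=\cZ$. Since $\sum_tK(t)^\theta<\infty$, dominated convergence allows us to fix $k$ such that
\[
Q(k+t):=(2C_0)^\theta\,\bbE\xi_1^\theta\ \bbE v_k(t)^\theta\quad(t\ge1),\qquad Q:=0\text{ on }\{1,\dots,k\},
\]
has total mass at most $\frac12$. Note that $Q(n)\le Cn^{-3\theta/2}$. Choose $\eta\in(0,1)$ with $(1+\eta)^k\le2$.

Let $A_n:=\bbE(Z^*_n)^\theta$, so that $A_n\le C$ for $n\le k$. For $n>k$, decomposing at the first contact after $k$ gives $Z^*_n\le2C_0\sum_{j=k+1}^nv_k(j-k)\,\xi_j\,Z^*_{j,n}$. By independence and subadditivity of $x\mapsto x^\theta$, we get $A_n\le\sum_jQ(j)A_{n-j}$. Iterating,
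\[
A_n\le C\sum_{i\ge0}\sum_{m\le k}Q^{*i}(n-m).
\]
Among $i$ steps with sum $n$, one is at least $n/i$. Hence $Q^{*i}(n)\le Ci\,2^{-i}(n/i)^{-3\theta/2}$, and summing over $i$ proves \eqref{eq:frac}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:tail}}

Let $0\le\gd\le\gd_c$, start the chain from $(1,K)$, and set
\[
G(x):=\bbP(\cZ>x),\qquad G_0(x):=\bbP\big(\sup\nolimits_nZ_n>x\big).
\]
Stopping when $Z_n$ first exceeds $x$ and using $Z_{n+m}\ge Z_nZ_{n,n+m}$, we get $G_0(xx')\ge G_0(x)G_0(x')$ for $x,x'\ge1$. Define
\[
\gk:=\sup\{p:\ G_0(x)\le x^{-p}\text{ for all }x\ge1\}.
\]
If $p>\gk$, then $x^{kp}G_0(x^k)\to\infty$ as $k\to\infty$ for some $x>1$. Hence
\begin{equation}\label{eq:infmom}
\bbE\cZ^p=\infty\qquad\text{for all }p>\gk .
\end{equation}

\subsubsection*{Step 1: $\gk\ge2/3$}
Otherwise $q:=\bbP(\max_{n\le L}Z_n>x)>x^{-2/3}$ for some $x>1$ and $L\in\N$. The same stopping argument gives $\bbP(\max_{n\le kL}Z_n>x^k)\ge q^k$. Cut $\N$ into intervals of length $L_k:=kL+1$. Call an interval good if its first site $s$ and one of its sites $t$ satisfy $\xi_sZ_{s,t}>cx^k$, where $\bbP(\xi_1>c)\ge\frac12$. Intervals are good independently, with probability $q_k\ge q^k/2$.

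Keep only the trajectories that visit $s$ and $t$ in every good interval, and have no contact outside the stretches $[s,t]$. The gaps between stretches have mean at most $2L_k/q_k$. The law of large numbers and Jensen's inequality yield
\[
F(\gd)\ge\frac{q_k}{L_k}\Big(k\log x-\frac32\log\frac{L_k}{q_k}-C\Big).
\]
This is positive for large $k$, because $xq^{3/2}>1$. That contradicts $\gd\le\gd_c$.

\subsubsection*{Step 2: $\cZ<\infty$ a.s.}
By monotonicity we may take $\gd=\gd_c$, which is positive by \eqref{eq:shift}. Step 1 gives $V_n\le\sup_mZ_m<\infty$ a.s. The martingale $\sum_{m\le n}V_m(\xi_m-e^\gd)$ has bracket $C\sum_{m\le n}V_m^2$. It therefore converges on $\{\sum V_m<\infty\}$, in which case $\cZ<\infty$.

On $\{\sum V_m=\infty\}$ the martingale is $o(\sum_{m\le n}V_m)$, so $Y_n\sim e^\gd\sum_{m\le n}V_m\to\infty$. With $\bar K(n):=\sum_{j>n}K(j)$, we have the identity
\begin{equation}\label{eq:id}
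\sum_{m=0}^nZ_m\bar K(n-m)=Y_n-\sum_{m=1}^nV_m=1+\sum_{m=1}^nV_m(\xi_m-1).
\end{equation}
The middle term is equivalent to $(1-e^{-\gd})Y_n$. The left side is at most $j\sup_mZ_m+\bar K(j)Y_n$ for every $j$, hence it is $o(Y_n)$. So this second event has probability zero.

\subsubsection*{Step 3: the upper bound}
Let $p:=\min\{\gk,\frac32\}$ and $u\ge1$. Suppose that $\cZ>3u$ and $\sup_nZ_n\le\gep u$. Then no time $n\ge\gs_u$ is sharp and $Y_{\gs_u}\le\frac32u$, so the mass doubles after $\gs_u$ without a sharp time. Lemma~\ref{le:sharp} gives
\[
G(3u)\le(\gep u)^{-p}+\tfrac19G(u).
\]
Since $3^p<9$, iteration yields $G(x)\le Cx^{-p}$. As $\gd\ge0$, we have $\bbE\cZ=\sum_ke^{k\gd}=\infty$, so $p\le1$. Thus $\gk\le1$ and $G(x)\le Cx^{-\gk}$.

\subsubsection*{Step 4: the lower bound}
Fix $u\ge1$ and let $A(p):=\bbE[Y_{\gs_u}^p;\gs_u<\infty]$. By \eqref{eq:over}, $A$ is finite and continuous on $(0,2)$. By \eqref{eq:sandwich}, for every $L$,
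\[
\bbE\min\{\cZ,L\}^p\le u^p+A(p)\,\bbE\min\{\cZ,L\}^p .
\]
So $A(p)<1$ implies $\bbE\cZ^p<\infty$. In view of \eqref{eq:infmom}, we must have $A(\gk)\ge1$. Then \eqref{eq:over2} and Step 3 give $1\le(tu)^\gk G(u)+Ct^{\gk-2}$. Fixing $t$ large, we obtain $G(u)\ge cu^{-\gk}$.

\subsubsection*{Step 5: dependence on $\gd$}
We now know that $\gk=\sup\{p:\bbE\cZ^p<\infty\}$. For $\gd=0$, \eqref{eq:id} is a martingale of mean one that dominates $Z_n$. Hence $G_0(x)\le1/x$ and $\gk(0)=1$.

The sum $\cZ=\cZ(\gd)$ is increasing and log-convex in $\gd$. By H\"older's inequality, $1/\gk$ is nondecreasing and convex on $[0,\gd_c]$, hence continuous on $[0,\gd_c)$. As $\gd\uparrow\gd_c$, the probability $G_0(x)$ increases to its value at $\gd_c$, so $\gk(\gd_c)\ge\gk(\gd_c-)$. This proves continuity at $\gd_c$.

Pick $\gd''<0$ such that $\|\xi_1\|_2<1$ at $\gd''$. Then $\|\cZ(\gd'')\|_2\le\sum_k\|\xi_1\|_2^k<\infty$. For $0\le\gd<\gd'\le\gd_c$, write $\gd=(1-s)\gd'+s\gd''$ with $s\in(0,1)$. H\"older's inequality gives $1/\gk(\gd)\le(1-s)/\gk(\gd')+s/2<1/\gk(\gd')$. So $\gk$ is strictly decreasing.

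Finally, suppose $\gk(\gd_c)>\frac23$. Lemma~\ref{le:frac} then applies at $\gd_c$ with $K^*=(1+\eta)K$. It gives $F(\gd_c+\log(1+\eta))=0$, which is impossible. Hence $\gk(\gd_c)=\frac23$.

The assertion under (D) is the case $v=K$ of the following uniform statement, proved in Appendix~\ref{app:kesten}.\qed

\begin{proposition}\label{pr:kesten}
Assume {\rm(D)} and $0\le\gd\le\gd_c$. For the chain started from $(1,v)$, the quantity $x^\gk\,\bbP(Y_\infty>x)$ converges as $x\to\infty$ to a limit $b(v)$, uniformly over $0\le v\le K$.
\end{proposition}

We record a consequence. For $0\le\gd\le\gd_c$ and $x\ge1$,
\begin{equation}\label{eq:Rtail}
\bbP(R_1>x)\asymp x^{-\gk},\qquad\text{and $x^\gk\,\bbP(R_1>x)$ converges under (D).}
\end{equation}
The first claim holds because $\xi_1$ has all moments. For the second, note that $2+R_1$ is the final mass from the state $(2,\ind_{\{1\}})$.

\subsection{The weight of a block}

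Let $\Sigma_\ell:=R_1+\dots+R_\ell$. Large values of $R_s$ come in clusters, and we must show that this costs only a constant factor. Here it is essential that $\gk>\frac23$.

\begin{lemma}\label{le:block}
Let $0<\gd<\gd_c$. For all $\ell\in\N$ and $x\ge1$,
\begin{equation}\label{eq:block}
c\min\{1,\ell x^{-\gk}\}\le\bbP(\Sigma_\ell>x)\le C\ell x^{-\gk}.
\end{equation}
Under {\rm(D)}, there is $b_*\in(0,\infty)$ such that $\bbP(\Sigma_\ell>x)\sim b_*\ell x^{-\gk}$ as $\ell\to\infty$ and $x/\ell^{3/2}\to\infty$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Since $\gk<1$, \eqref{eq:Rtail} gives, for any $v\ge0$ and $x>0$,
\begin{equation}\label{eq:sub}
\bbP\Big(\sum_tv(t)R_t>x\Big)\le\sum_t\bbE\min\Big\{1,\frac{v(t)R_t}x\Big\}\le Cx^{-\gk}\sum_tv(t)^\gk .
\end{equation}

\emph{Lower bound.} Start the chain from $(2,\ind_{\{1\}})$, so that $Y_\infty=2+R_1$. Since $\gk>\frac23$, we can fix $\theta\in(\frac23,\gk)$ with $\gk/\theta<3\theta/2$. Let $\zeta$ be the first $n\in\{2^j:j\ge j_0\}$ such that $Y_n\le n^{1/\theta}$. Then $\zeta\le\max\{2^{j_0},2Y_\infty^\theta\}$, so $\bbE\zeta<\infty$.

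On $\{\zeta=n\}$, \eqref{eq:mono} gives $v_n(t)^\gk\le n^{(\gk-\theta)/\theta}V_{n+t}^\theta$. Moreover $\bbE V_n^\theta\le Cn^{-3\theta/2}$, by Lemma~\ref{le:frac} with $K^*=K$. Therefore
\[
\bbE\sum_tv_\zeta(t)^\gk\le C\sum_{j\ge j_0}2^{j(\gk/\theta-3\theta/2)} .
\]
By \eqref{eq:sub} and the Markov property, $x^\gk\,\bbP(Y_\infty-Y_\zeta>x)$ is as small as we wish if $j_0$ is large, uniformly in $x$. Comparing with \eqref{eq:Rtail}, we can fix $j_0$ so that $q:=\bbP(Y_\zeta>x+2)\ge cx^{-\gk}$ for all $x\ge1$.

Now perform successive trials. A trial that starts at time $s$ runs this chain in the environment shifted by $s$, up to its time $\zeta$, and the next trial starts at $s+\zeta$. The trials are i.i.d. A trial succeeds if $Y_\zeta>x+2$, which implies $R_{s+1}>x$. Start at $s=0$, and stop after the first trial that succeeds or ends at a time $\ge\ell$. Let $\nu$ be the number of trials and $q'$ the probability that one of them succeeds. Wald's identity gives $q'=q\,\bbE\nu$ and $\bbE\nu\,\bbE\zeta\ge\ell(1-q')$. Hence $\bbP(\Sigma_\ell>x)\ge q'\ge c\min\{1,\ell q\}$.

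\emph{Asymptotics.} Start from $(y,\ind_{[1,\ell]})$ with $y:=1/K(\ell)\asymp\ell^{3/2}$, so that $Y_\infty=y+\Sigma_\ell$. Let $\gs:=\gs_{2y}$. By \eqref{eq:sub} and \eqref{eq:over2}, for $t\ge2$,
\[
\bbE[Y_\gs^\gk;\gs<\infty]\le C\ell,\qquad\bbE[Y_\gs^\gk;\gs<\infty,Y_\gs>2ty]\le C\ell\,t^{\gk-2}.
\]
Apply the Markov property at $\gs$. On $\{Y_\gs\le\sqrt{xy}\}$ use Proposition~\ref{pr:kesten}, and on its complement use the second bound above. We obtain, uniformly in $\ell$ as $x/y\to\infty$,
\[
x^\gk\,\bbP(\Sigma_\ell>x)=b_\ell+o(\ell),\qquad b_\ell:=\bbE\big[Y_\gs^\gk\,b(v_\gs/Y_\gs);\gs<\infty\big].
\]
In particular $b_\ell=(1-\gk)\lim_xx^\gk\,\bbE\min\{1,\Sigma_\ell/x\}$, which is subadditive in $\ell$. So $b_\ell/\ell$ has a finite limit $b_*$, and $b_*>0$ by \eqref{eq:block}.
\end{proof}

\section{Reduction to independent blocks}\label{sec:blocks}

\subsection{The excursion kernel}\label{sec:kernel}

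Write $M:=N/2$, $g:=g(T)$ and $\tau:=\inf\{i>0:S_i\in T\Z\}$. For $z\in[0,2]$ define
\begin{gather*}
K_T^z(n):=e^{2gn}\big[P(\tau=2n,S_\tau=0)+z\,P(\tau=2n,S_\tau\ne0)\big],\\
\bar K_T(n):=e^{2gn}P(\tau>2n),\qquad a_T:=\frac4T\tan^2\frac\pi T\sim\frac{4\pi^2}{T^3}.
\end{gather*}
Clearly $K^z_T(n)=e^{2gn}K(n)$ when $2n<T$. The next lemma is proved in Appendix~\ref{app:rw}.

\begin{lemma}\label{le:rw}
There is $C_0\ge2$ such that, for all $T$ and $n$,
\begin{equation}\label{eq:Kz}
K_T^z(n)\le\tfrac{1+z}2a_T+C_0K(n)\quad(z\le2),\qquad K_T^z(n)\ge\tfrac{1+z}2a_T\quad(z\le1).
\end{equation}
The kernel $K^1_T$ is nonincreasing, and $K_T^1(n)\le e^{2gn}(K(n)+CT^{-3})$. Moreover $4/T\le\bar K_T\le1$ and, for $0\le m\le M$,
\begin{equation}\label{eq:ratio}
0\le\frac{\bar K_T(M-m)}{\bar K_T(M)}-1\le\frac C{\sqrt{M-m+1}}\,\min\Big\{\frac m{\sqrt M},\ Te^{-c(M-m)/T^2}\Big\}.
\end{equation}
\end{lemma}

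Call $i$ a \emph{hop} if $I_i\ne I_{i-1}$. For a continuous function $z:[0,1]\to[0,2]$, let $\hat Z_0:=1$ and
\begin{gather*}
\hat Z_m:=\xi_m\sum_{j<m}\hat Z_j\,K_T^{z(m/M)}(m-j),\\
\hat Y_M(z):=\sum_{m=0}^M\hat Z_m,\qquad\Xi(z):=\sum_{m=0}^M\hat Z_m\bar K_T(M-m).
\end{gather*}
Decomposing the path into excursions gives
\begin{equation}\label{eq:gen}
\Xi(1)=e^{gN}Z^{T,\omega}_{N,\gd},\qquad\bE_N\Big[\prod_{\text{hops }i\le N}z(i/N)\Big]=\frac{\Xi(z)}{\Xi(1)} .
\end{equation}
Note that $\hat Y_m:=\hat Y_m(1)$ is the mass of the chain of \S\ref{sec:chain}, run with the nonincreasing kernel $K_T^1$ from the state $(1,K_T^1)$. Hence, for any stopping time $\gs$,
\begin{equation}\label{eq:subm}
\hat Y_{\gs+m}\le\hat Y_\gs\,\hat Y_m',
\end{equation}
where $\hat Y'_m$ is computed in the environment shifted by $\gs$. Since $\frac4T\hat Y_M\le\Xi(1)\le\hat Y_M$, Kingman's theorem shows that $\phi$ exists and that
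\begin{equation}\label{eq:king}
2\Delta(\gd,T)=\lim_{M\to\infty}\frac1M\log\hat Y_M=\inf_m\frac1m\,\bbE\log\hat Y_m .
\end{equation}

\subsection{Block estimates}

For the rest of this section $\gd<\gd_c$. Set $r_T:=T^{-3\gk}$ if $\gd\ne0$, and $r_T:=T^{-3}\log T$ if $\gd=0$. Let $\ell=\ell_T\to\infty$ with $\ell\le\sqrt T$, and define
\[
K^*(n):=e^{2gn}K(n)\ \text{ for }n\le\ell,\qquad K^*(n):=C_0K(n)\ \text{ for }n>\ell .
\]
Call $\theta$ \emph{admissible} if $\theta\in(\frac23,\gk)$ when $\gd\ge0$, and if $\theta=1$ when $\gd<0$. For such $\theta$ we have $\bbE\cZ^\theta<\infty$. Since $g\ell\to0$, the bound \eqref{eq:frac} holds for $K^*$, uniformly in large $T$. It follows that $\cZ^*\to\cZ$ in probability as $T\to\infty$.

For $i\ge0$ consider the block $B_i:=\{i\ell+1,\dots,(i+1)\ell\}$, and set
\[
w_i:=a_T\sum_{s\in B_i}\ \sum_{t\in B_i,\,t\ge s}\xi_sZ_{s,t},\qquad
\cE_i:=a_T\sum_{s\in B_i}\ \sum_{t>(i+1)\ell}\xi_sZ^*_{s,t},\qquad
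p_i:=\frac{w_i}{2(1+w_i)} .
\]
The $w_i$ are i.i.d. The variable $p_i$ will play the role of the probability of a hop in $B_i$, and $\cE_i$ is an error term.

\begin{lemma}\label{le:w}
One can choose $\ell=\ell_T\to\infty$, with $\log\ell=o(\log T)$, so that as $T\to\infty$
\begin{equation}\label{eq:w}
\bbE\log(1+\cE_0)=o(\ell r_T),\qquad\bbE\log(1+w_0)\asymp\bbE p_0\asymp\ell r_T .
\end{equation}
If $\gd\le0$, then
\begin{equation}\label{eq:wlight}
2\,\bbE p_0\sim\bbE\log(1+w_0)\sim\ell a_T\,\bbE\min\{R_1,1/a_T\},\qquad\bbE p_0^2=o(\ell r_T).
\end{equation}
If $\gd>0$ and {\rm(D)} holds, then for every $x>0$
\begin{equation}\label{eq:wheavy}
\bbP(w_0>x)\sim b_*\ell a_T^\gk x^{-\gk},\qquad
\frac2\gk\,\bbE p_0\sim\bbE\log(1+w_0)\sim\frac{\pi}{\sin(\pi\gk)}\,b_*\ell a_T^\gk .
\end{equation}
\end{lemma}

\begin{proof}
Write $a:=a_T$. For admissible $\theta$, \eqref{eq:frac} gives $\bbE\log(1+\cE_0)\le C\,\bbE\cE_0^\theta\le Ca^\theta\ell^{2-3\theta/2}$. Let $\ell=\lfloor T^{1/j}\rfloor$ with $j\ge2$ fixed. There is an admissible $\theta$ with $3(\gk-\theta)<(3\theta/2-1)/j$, and for it the bound is $o(\ell T^{-3\gk})$. Letting $j\to\infty$ slowly enough with $T$, we obtain $\ell_T$ and the first claim.

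We have $w_0\le a\Sigma_\ell\le w_0+\cE_0$. The functions $\varphi_1(x):=\log(1+x)$ and $\varphi_2(x):=x/(1+x)$ are increasing and subadditive, with $\varphi_2\le\varphi_1$. So replacing $w_0$ by $a\Sigma_\ell$ changes $\bbE\varphi_j(w_0)$ by $o(\ell r_T)$. Also $\bbP(\cE_0>\eta)=o(\ell r_T)$ for every $\eta>0$.

Let $\gd>0$. We write $\bbE\varphi_j(a\Sigma_\ell)=\int_0^\infty\varphi_j'(x)\,\bbP(a\Sigma_\ell>x)\,\dd x$ and apply Lemma~\ref{le:block}, with \eqref{eq:sub} as a dominating bound. This proves \eqref{eq:w} and \eqref{eq:wheavy}, since $\int_0^\infty\varphi_j'(x)x^{-\gk}\dd x$ equals $\pi/\sin(\pi\gk)$ for $j=1$ and $\gk\pi/\sin(\pi\gk)$ for $j=2$.

Let $\gd\le0$. Then
\[
\frac{\ell}{1+1/\ell}\,\bbE\min\{aR_1,\ell^{-2}\}\le\bbE\varphi_2(a\Sigma_\ell)\le\bbE\varphi_1(a\Sigma_\ell)\le\ell\,\bbE\log(1+aR_1).
\]
Both ends are equivalent to $\ell a\,\bbE\min\{R_1,1/a\}\asymp\ell r_T$. For $\gd<0$ this holds because $\bbE R_1=1/(e^{-\gd}-1)<\infty$. For $\gd=0$ it follows from \eqref{eq:Rtail} and $\log\ell=o(\log T)$. Finally $\varphi_2^2\le2(\varphi_1-\varphi_2)$, which gives $\bbE p_0^2=o(\ell r_T)$.
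\end{proof}

\subsection{The generating function of the hops}

From now on $\ell$ is as in Lemma~\ref{le:w}. We first bound $\hat Y_M(z)$ on both sides. Let $z_i^+$ and $z_i^-$ be the maximum and the minimum of $z(m/M)$ over $m\in B_i$, $m\le M$. We claim that, for large $T$,
\begin{align}
\hat Y_M(z)&\le\cZ^*\prod_{i\ge1:\ i\ell<M}\Big(1+\frac{1+z_i^+}2\big(e^{2g\ell}w_i+\cE_i\big)\Big),\label{eq:up}\\
\hat Y_M(z)&\ge\Big(\sum_{m\le\min\{\ell,M\}}Z_m\Big)\prod_{i\ge1:\ (i+1)\ell\le M}\Big(1+\frac{1+z_i^-}2\,w_i\Big)\qquad\text{if }z\le1.\label{eq:low}
\end{align}
For \eqref{eq:up}, use $K^z_T(n)\le K^*(n)+\frac{1+z}2a_T\ind_{\{n>\ell\}}$ and expand. The steps that use the second term cut the contact set into clusters. The first cluster starts at $0$, and the others start in distinct blocks $B_i$ with $i\ge1$. Dropping the constraint that clusters do not overlap gives \eqref{eq:up}. For \eqref{eq:low}, bound $K_T^z$ from below by $K$ for steps inside a block, and by $\frac{1+z}2a_T$ for steps between blocks.

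Let $n_N:=\max\{\lfloor M/\ell\rfloor-1,0\}$ and $t_i:=i\ell/M$. We write $o_\bbP(x_N)$ for a random variable that tends to $0$ in $\bbP$-probability once divided by $x_N$.

\begin{proposition}\label{pr:gen}
Let $T=T_N\to\infty$, and let $z:[0,1]\to[0,2]$ be continuous. Then
\begin{equation}\label{eq:Xi}
\log\frac{\Xi(z)}{\bar K_T(M)}\le\log\cZ+\sum_{i=1}^{n_N}\log\Big(1+\frac{1+z(t_i)}2\,w_i\Big)+o_\bbP(1+Nr_T),
\end{equation}
with equality if $z\le1$. Consequently
\begin{equation}\label{eq:hops}
\log\bE_N\Big[\prod_{\text{\rm hops }i\le N}z(i/N)\Big]\le\sum_{i=1}^{n_N}\log\big(1+(z(t_i)-1)p_i\big)+o_\bbP(1+Nr_T),
\end{equation}
again with equality if $z\le1$.
\end{proposition}

\begin{proof}
We first remove the last excursion. Let $d_m$ denote the middle term of \eqref{eq:ratio}, so that
\[
\Xi(z)/\bar K_T(M)=\hat Y_M(z)+\sum_m\hat Z_md_m .
\]
Split $K^z_T$ into $\min\{K_T^z,K^*\}$ and a remainder, which is at most $2a_T$. Decomposing at the last step that uses the remainder gives $\hat Z_m\le Z^*_m+2a_T\hat Y_M(z)\sum_{1\le s\le m}\xi_sZ^*_{s,m}$. As $\hat Y_M(z)\ge1$, we deduce
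\[
0\le\frac{\sum_m\hat Z_md_m}{\hat Y_M(z)}\le\sum_mZ_m^*d_m+2a_T\sum_md_m\sum_{1\le s\le m}\xi_sZ^*_{s,m}.
\]
Fix an admissible $\theta$. By \eqref{eq:frac} and the two bounds in \eqref{eq:ratio}, the $\theta$-th moments of the two terms on the right are at most
\[
C\sum_{m=1}^M\big(mM(M-m+1)\big)^{-\theta/2}\le CM^{1-3\theta/2}
\quad\text{and}\quad
CT^{-2\theta}\sum_{j\ge1}\frac{e^{-c\theta j/T^2}}{j^{\theta/2}}\le CT^{2-3\theta}.
\]
Both tend to $0$, because $\theta>\frac23$. It is therefore enough to prove \eqref{eq:Xi} for $\log\hat Y_M(z)$.

We use \eqref{eq:up} and \eqref{eq:low}. Their prefactors converge to $\cZ$ in probability. By \eqref{eq:w}, the terms $\cE_i$ and the possible extra block in \eqref{eq:up} contribute $o(1+Nr_T)$ in expectation. For $\alpha,\alpha'\ge\frac12$,
\[
|\log(1+\alpha w)-\log(1+\alpha'w)|\le2|\alpha-\alpha'|\log(1+w).
\]
So replacing $e^{2g\ell}$ by $1$, and $z_i^\pm$ by $z(t_i)$, costs at most $CNr_T(g\ell+\max_i|z_i^\pm-z(t_i)|)$ in expectation. This is $o(1+Nr_T)$, since $\ell/M\to0$ along any subsequence on which $Nr_T$ is bounded away from $0$. This proves \eqref{eq:Xi}. Subtracting the case $z\equiv1$ and using \eqref{eq:gen} gives \eqref{eq:hops}.
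\end{proof}

\section{Proof of Theorem~\ref{th:fe}}\label{sec:fe}

\subsection{Below the critical point}

Fix a large $T$, take $z\equiv1$, and let $M\to\infty$ in \eqref{eq:up} and \eqref{eq:low}. The ergodic theorem and \eqref{eq:king} give
\[
\bbE\log(1+w_0)\le2\ell\,\Delta(\gd,T)\le e^{2g\ell}\,\bbE\log(1+w_0)+\bbE\log(1+\cE_0).
\]
By \eqref{eq:w}, it follows that
\begin{equation}\label{eq:Delta}
\Delta(\gd,T)\sim\frac1{2\ell}\,\bbE\log(1+w_0)\asymp r_T .
\end{equation}
The sharp asymptotics follow from \eqref{eq:wlight} and \eqref{eq:wheavy}. For $\gd<0$ we use $\bbE R_1=1/(e^{-\gd}-1)$, and for $\gd=0$ we use \eqref{eq:Rtail}.

\subsection{At the critical point}

Let $\gd=\gd_c$. Since $\Delta$ is nondecreasing in $\gd$ and $\gk(\gd_c-)=\frac23$, \eqref{eq:Delta} gives $\Delta(\gd_c,T)\ge T^{-2-o(1)}$. It remains to show that $T^2\Delta(\gd_c,T)\to0$.

Fix $A\in\N$ and let $m:=AT^2$. Expanding the bound $K_T^1(n)\le e^{2gn}(K(n)+CT^{-3})$ into clusters, we find
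\[
\hat Y_m\le\sum_{n\le m}e^{2gn}Z_n+e^{2gm}\,\cZ\,\big(e^{CT^{-3}\Sigma_m}-1\big).
\]
Here $gm$ is bounded as $T\to\infty$. Since $\sum_sK(s)R_s=\cZ-1<\infty$, Kronecker's lemma gives $m^{-3/2}\Sigma_m\to0$ a.s. Hence $\limsup_T\hat Y_m\le\cZ$ a.s.

Fix $L>1$ with $\bbP(\cZ\ge L)<\frac12$, and let $\gs:=\inf\{n:\hat Y_n>L\}$. Then $\bbP(\gs\le m)\le\frac12$ for large $T$. The proof of \eqref{eq:over} used only $V_n\le Y_{n-1}$, which also holds for the kernel $K^1_T$. So $\bbE[\log(\hat Y_\gs/L);\gs<\infty]\le C$. By \eqref{eq:subm},
\[
\bbE\log\hat Y_m\le\log L+C+\tfrac12\,\bbE\log\hat Y_m .
\]
Neither $L$ nor $C$ depends on $A$. By \eqref{eq:king}, $\limsup_TT^2\Delta(\gd_c,T)\le(\log L+C)/A$, and we let $A\to\infty$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:paths}

By \eqref{eq:Delta} we have $Nr_{T_N}\asymp\Lambda_N$, so the errors in Proposition~\ref{pr:gen} are $o_\bbP(1+\Lambda_N)$. Let $\Pi_N$ be the point measure on $[0,1]$ with an atom at $i/N$ for each hop $i\le N$.

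Reflecting one excursion, and translating the rest of the path accordingly, changes neither the contact times nor the weight in \eqref{eq:model}. Hence, for every $\omega$, we can write under $\bP_N$
\begin{equation}\label{eq:timechange}
I_{\lfloor Nt\rfloor}=U_{\Pi_N([0,t])},
\end{equation}
where $U$ is a simple random walk independent of $\Pi_N$.

\subsection{Part (1)}

Set $\rho(T):=\bbE p_0/(2\ell)$ and $\rho:=\rho(T_N)$. The claims on $\rho(T)$ follow from Lemma~\ref{le:w} and \eqref{eq:Delta}. Note that $n_N\bbE p_0\sim N\rho\to\infty$.

Let $f$ be continuous on $[0,1]$, and let $|s|$ be so small that $e^{sf}\le2$. We apply \eqref{eq:hops} with $z=e^{sf}$. Since $\mathrm{Var}(p_i)\le\bbE p_i$, Chebyshev's inequality gives
\[
\log\bE_N\,e^{s\Pi_N(f)}\le\sum_{i=1}^{n_N}(e^{sf(t_i)}-1)p_i+o_\bbP(N\rho)=N\rho\Big(\int_0^1(e^{sf(t)}-1)\,\dd t+o_\bbP(1)\Big).
\]
Markov's inequality, with $s$ small and of either sign, shows that for every $\eta>0$
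\[
\bP_N\Big(\Big|\frac{\Pi_N(f)}{N\rho}-\int_0^1f\Big|>\eta\Big)\longrightarrow0\qquad\text{in $\bbP$-probability.}
\]
Thus $\Pi_N([0,t])/(N\rho)\to t$ in the same sense, and the convergence is uniform in $t$ by monotonicity. By \eqref{eq:timechange} and Donsker's theorem, $(I_{\lfloor Nt\rfloor}/\sqrt{N\rho})_t$ converges weakly in probability to Brownian motion. We conclude because $|S_i-T_NI_i|<T_N$ for all $i$.\qed

\subsection{Part (2)}

For continuous $z:[0,1]\to[0,1]$, \eqref{eq:hops} reads
\begin{equation}\label{eq:window}
\bE_N\Big[\prod_{\text{hops }i\le N}z(i/N)\Big]=\prod_{i=1}^{n_N}\big(1-(1-z(t_i))p_i\big)+o_\bbP(1).
\end{equation}
Suppose $\gd\le0$. By \eqref{eq:wlight} and \eqref{eq:Delta}, $n_N\bbE p_0\to\Lambda/2$ and $n_N\bbE p_0^2\to0$. So the product converges in probability to $\exp(-\frac\Lambda2\int_0^1(1-z))$. This is the generating functional of a Poisson process of rate $\Lambda/2$.

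Suppose $\gd>0$ and (D). By \eqref{eq:wheavy} and \eqref{eq:Delta}, $n_N\bbP(w_0>x)\to\Lambda\frac{\sin(\pi\gk)}\pi x^{-\gk}$ for all $x>0$. The points $(t_i,w_i)$ therefore converge in distribution, on $[0,1]\times(0,\infty]$, to the Poisson process \eqref{eq:ppp}. Small weights are negligible, because \eqref{eq:sub} gives $n_N\bbE[w_0;w_0\le\eta]\le C\eta^{1-\gk}$. Hence \eqref{eq:window} converges in distribution, jointly for finitely many $z$, to
\[
\prod_j\Big(1-(1-z(t_j))\frac{w_j}{2(1+w_j)}\Big),
\]
where the product now runs over the Poisson points. This is the conditional generating functional of $\{t_j:\chi_j\ne0\}$.

In both cases, taking $z$ constant and averaging over $\omega$ shows that $\Pi_N([0,1])$ is tight under the averaged law. So the laws of $\Pi_N$ under $\bP_N$ form a tight sequence of random probability measures. Countably many functions $z$ determine the law of a point process, so the limit is identified. The limiting point process is a.s.\ finite and simple, with no atom at $0$ or $1$. Attaching independent signs, as in \eqref{eq:timechange}, is continuous at such configurations. This gives the convergence in $D([0,1])$.\qed

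\subsection{Part (3)}

Take $z\equiv1$ in \eqref{eq:Xi}. The sum over the blocks has expectation $O(\Lambda_N)$, so $\Xi(1)/\bar K_T(M)\to\cZ$ in probability. For fixed $0=n_0<n_1<\dots<n_k$, the probability that the contact set equals $\{2n_1,\dots,2n_k\}$ is
\[
\frac{\bar K_T(M)}{\Xi(1)}\cdot\frac{\bar K_T(M-n_k)}{\bar K_T(M)}\cdot\prod_{j=1}^kK_T^1(n_j-n_{j-1})\,\xi_{n_j}.
\]
The middle factor tends to $1$ by \eqref{eq:ratio}, and $K_T^1\to K$ pointwise. So this probability converges in $\bbP$-probability to \eqref{eq:Pinf}. The masses \eqref{eq:Pinf} sum to one, and Scheff\'e's lemma completes the proof.\qed

\appendix

\section{Random walk estimates}\label{app:rw}

We prove Lemma~\ref{le:rw}. Let $c_\nu:=\cos(\pi\nu/T)$ and $s_\nu:=\sin(\pi\nu/T)$, so that $c_1=e^{-g}$. Diagonalizing the walk killed at $0$ and $T$ (see \cite[Chapter XIV]{Fe}) gives, with $0^0=1$,
\[
P(\tau=2n,S_\tau=0)=\frac1T\sum_{\nu=1}^{T-1}c_\nu^{2n-2}s_\nu^2,\qquad
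P(\tau=2n,S_\tau\ne0)=\frac1T\sum_{\nu=1}^{T-1}(-1)^{\nu+1}c_\nu^{2n-2}s_\nu^2 .
\]
Separating the terms $\nu=1$ and $\nu=T-1$, we obtain
\[
K_T^z(n)=\tfrac{1+z}2\big(a_T+k_{\rm odd}(n)\big)+\tfrac{1-z}2\,k_{\rm even}(n).
\]
Here $k_{\rm odd}(n)$ and $k_{\rm even}(n)$ are the sums of the nonnegative terms $\frac2Tc_1^{-2n}c_\nu^{2n-2}s_\nu^2$ over the odd and the even $\nu\in[2,T-2]$, respectively. In particular $K_T^1$ is nonincreasing. Since $\tan x\ge x$, we have $c_\nu/c_1\le e^{-c\nu^2/T^2}$ for $2\le\nu\le T/2$. By the symmetry $\nu\mapsto T-\nu$,
\[
k_{\rm odd}(n)+k_{\rm even}(n)\le\frac C{T^3}\sum_{2\le\nu\le T/2}\nu^2e^{-c(n-1)\nu^2/T^2}\le Cn^{-3/2}.
\]
This proves \eqref{eq:Kz}.

Summing over $n$ gives $\bar K_T(n)=\frac2T\sum_{\nu\text{ odd}}(c_\nu/c_1)^{2n}$, which decreases from $1$ to $4/T$. As above,
\[
\bar K_T(n)-\frac4T\le\frac{Ce^{-cn/T^2}}{\sqrt{n+1}},\qquad\bar K_T(n-1)-\bar K_T(n)\le k_{\rm odd}(n)\le\frac C{n^{3/2}} .
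\]
The first inequality and $\bar K_T(M)\ge4/T$ give the second bound in \eqref{eq:ratio}. Moreover $\bar K_T(M)\ge c/\sqrt M$: use $\bar K_T\ge4/T$ if $M\ge T^2/16$, and otherwise keep the terms with $\nu\le T/(4\sqrt M)$. The first bound in \eqref{eq:ratio} follows, since $\sum_{M-m<n\le M}n^{-3/2}\le Cm/(M\sqrt{M-m+1})$.

Finally, $P(\tau=2n,S_\tau=0)\le K(n)$, so it remains to show that $P(\tau=2n,S_\tau=T)\le CT^{-3}$. Let $h:=\lfloor T/3\rfloor$. Cut the path at its first visit to $h$ and at its last visit to $T-h$ before $\tau$. By the gambler's ruin formula and time reversal, the first and the last pieces have total weight $1/(2h)$ each. Whatever its duration, the middle piece has weight at most $\sup_kP(S_k=T-2h)\le C/T$.\qed

\section{Exact tail asymptotics}\label{app:kesten}

We prove Proposition~\ref{pr:kesten}. Start the chain from $(1,v)$, and set
\[
L_v(t):=e^{\gk t}\,\bbP(Y_\infty>e^t),\qquad L:=L_K .
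\]
By Steps 3 and 4 of the proof of Proposition~\ref{pr:tail}, $L_v\le L\le C$ on $\R$ and $L\ge c$ on $[0,\infty)$. We shall make the chain regenerate approximately, \emph{once}, near an arbitrary level $u\ge1$. The error will not depend on $u$, and this will yield a Cauchy criterion. The constants $C$ below do not depend on $u$, $v$, $\Gamma$ or $A$.

\subsection{Step 1}

We show that large values come with sharp times at all scales: for $\Gamma\ge3$ and $x\ge\Gamma^2u$,
\begin{equation}\label{eq:many}
\bbP\big(Y_\infty>x,\text{ no sharp time $n$ has }u<Y_n\le\Gamma^2u\big)\le C\,\Gamma^{-1}x^{-\gk}.
\end{equation}
On this event, either $Y_{\gs_{\Gamma u}}>\Gamma^2u$, or $[\gs_u,\gs_{\Gamma u}]$ contains no sharp time. By \eqref{eq:sandwich} and \eqref{eq:over2}, the first case has probability at most $C\Gamma^{\gk-2}x^{-\gk}$.

In the second case $Y_{\gs_u}\le\frac32u$ and $Y_{\gs_{\Gamma u}}\le\frac32\Gamma u$. Between these two times the mass doubles at least $\lfloor\log_3\Gamma\rfloor$ times in a row without a sharp time. By Lemma~\ref{le:sharp} and \eqref{eq:sandwich}, this case has probability at most
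\[
G(u)\,9^{-\lfloor\log_3\Gamma\rfloor}\,G\Big(\frac{2x}{3\Gamma u}\Big)\le C\,\Gamma^{\gk-2}x^{-\gk}.
\]
Since $\gk\le1$, \eqref{eq:many} follows.

\subsection{Step 2}

We construct the regeneration time. Let $A$ be large, with $\gep e^A\ge2$. Thanks to (D), we can use auxiliary randomness to \emph{mark} the sites so that the pairs formed by $\xi_n$ and the mark of $n$ are i.i.d., with
\[
\bbP(n\text{ is marked},\ \log\xi_n\in\dd s)=\alpha_A\,e^{-\gk s}\,\ind_{[A,2A]}(s)\,\dd s
\]
for some $\alpha_A>0$. We add the marks to the filtration, and denote by $q_A>0$ the probability of a mark. Given $D>1$, call a time $n$ \emph{eligible} if it is sharp and $u<Y_n\le Du$. Let $\varrho$ be the first marked site such that $\varrho-1$ is eligible. We claim that $D=D(A)$ can be chosen so that
\begin{equation}\label{eq:regen}
\bbP(Y_\infty>x,\ \varrho=\infty)\le A^{-1}x^{-\gk}\qquad\text{for all }x\ge Du .
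\end{equation}
If $n$ is sharp and $n+1$ is marked, then \eqref{eq:mono} gives
\begin{equation}\label{eq:jump}
X_{n+1}\ge\tfrac12\gep e^AY_n\ge Y_n .
\end{equation}
Using both sides of \eqref{eq:sandwich}, we find that at an eligible time $n$
\[
\bbP(Y_\infty>x,\ n+1\text{ is marked}\mid\cF_n)\ge q_A\,G(x/Y_n)\ge q_A\,\bbP(Y_\infty>x\mid\cF_n).
\]
Apply this at the first $k$ eligible times. The event that $Y_\infty>x$, that $\varrho=\infty$, and that there are at least $k$ eligible times has probability at most $C(1-q_A)^kx^{-\gk}$.

Now take $D:=\Gamma^{2k}$ and apply \eqref{eq:many} at the levels $u\Gamma^{2i}$, $0\le i<k$. The event that $Y_\infty>x$ with fewer than $k$ eligible times has probability at most $Ck\Gamma^{-1}x^{-\gk}$. Choosing first $k$ and then $\Gamma$ proves \eqref{eq:regen}.

\subsection{Step 3}

We derive an approximate convolution equation and conclude. By \eqref{eq:sandwich} and \eqref{eq:jump}, on $\{\varrho<\infty\}$
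\begin{equation}\label{eq:approx}
V_\varrho\,\xi_\varrho\,\cZ'\le Y_\infty\le(1+Ce^{-A})\,V_\varrho\,\xi_\varrho\,\cZ',\qquad\tfrac12\gep u\le V_\varrho\le Du .
\end{equation}
Given $\varrho<\infty$, the variables $V_\varrho$, $\xi_\varrho$ and $\cZ'$ are independent, and $\log\xi_\varrho$ has a density proportional to $e^{-\gk s}$ on $[A,2A]$. Therefore
\[
e^{\gk t}\,\bbP(\varrho<\infty,\ V_\varrho\xi_\varrho\cZ'>e^t)=\int\tilde L(t-r)\,\mu_{u,v}(\dd r),\qquad
\tilde L(t):=\frac1A\int_A^{2A}L(t-s)\,\dd s .
\]
Here $\mu_{u,v}$ is a finite measure supported in $[\log(\gep u/2),\log(Du)]$. The left side is at most $L_v(t)\le C$, and $\tilde L\ge c$ at large arguments. So the total mass satisfies $|\mu_{u,v}|\le C$. The function $\tilde L$ is bounded by $C$ and is $C/A$-Lipschitz. Combining these facts with \eqref{eq:regen} and \eqref{eq:approx}, we get
\begin{equation}\label{eq:conv}
\Big|L_v(t)-\int\tilde L(t-r)\,\mu_{u,v}(\dd r)\Big|\le\frac CA\qquad\text{for all }t\ge\log(Du).
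\end{equation}
Take $u=1$ and $v=K$. For large $t$, the function $L$ is within $C/A$ of a $C/A$-Lipschitz function. As $A$ is arbitrary, $L(t+s)-L(t)\to0$ as $t\to\infty$, uniformly for $s$ in compact sets. Inserting this into \eqref{eq:conv}, we find $t_A$ such that
\begin{equation}\label{eq:cauchy}
\big|L_v(t+\log u)-|\mu_{u,v}|\,L(t)\big|\le\frac CA\qquad\text{for all }t\ge t_A,\ u\ge1,\ 0\le v\le K .
\end{equation}
Let $v=K$, fix $u$, and take the $\limsup$ as $t\to\infty$. Since $\limsup L\ge c$, we obtain $\big||\mu_{u,K}|-1\big|\le C/A$. So $|L(t')-L(t)|\le C/A$ whenever $t'\ge t\ge t_A$, and $L$ converges. Finally, \eqref{eq:cauchy} with $u=1$ gives $|L_v(t')-L_v(t)|\le C/A$ for all $t'\ge t\ge t_A$, uniformly in $v$.\qed

\end{document}
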